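\documentclass[leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem*{lemma}{Lemma}
\newtheorem*{corr}{Corollary}
\numberwithin{equation}{section}
\newcommand{\punkt}{\par\medskip\refstepcounter{subsubsection}\noindent{\bf\thesubsubsection.\ }}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathcal L}
\newcommand{\calo}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{The domain of the canonical hyperk\"ahler metric on a cotangent bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A Riemannian metric is hyperk\"ahler if it is K\"ahler for three complex structures $I,J,K$ which multiply like the unit quaternions. The form $\omega_J+i\omega_K$ is then holomorphic and symplectic for $I$. Since the work of Calabi \cite{C}, cotangent bundles have been a main source of examples. For a complex manifold $M$, the total space of $\rho:T^*M\to M$ carries the tautological $1$-form $\theta$, the symplectic form $\Omega=d\theta$, and the action of $U(1)$ along the fibers. A hyperk\"ahler metric on an open subset of $T^*M$ will always mean one for which $I$ is the usual complex structure and $\omega_J+i\omega_K=\Omega$.

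Kaledin \cite[Theorem 1]{K1} and Feix \cite{F} proved that a real-analytic K\"ahler metric $g$ on $M$ extends to a unique $U(1)$-invariant hyperk\"ahler metric $h$ on some neighborhood of the zero section. The theorem does not say how large the neighborhood is, and its generalizations in \cite{BC} and \cite{May} are also statements about germs. The introduction to \cite{K1} records the conjecture that all of $T^*M$ is hyperk\"ahler whenever $M$ is K\"ahler. In \cite{K2} Kaledin asks for a description of the maximal domain $U(g)$ of $h$, and asks when $U(g)=T^*M$. In the latter case we call $g$ \emph{entire}.

Hermitian symmetric spaces of compact type are entire \cite{BG}. So are K\"ahler quotients of vector spaces, by a theorem of Abasheva \cite{A}; see \cite{U} for a recent non-compact example. In the other direction, the restrictions known to us concern completeness. Feix observed that $h$ is in general incomplete, and to our knowledge she was the first to relate completeness to the sign of the curvature, for surfaces of revolution. Following an observation of Bielawski, Abasheva showed that for her compact quotients completeness makes the tangent bundle big and nef. These arguments do not apply to entire metrics, for which $h$ is often incomplete: every projective toric manifold has an entire metric.

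Our main result is an optimal bound on the size of $U(g)$. Let $\mu\ge0$ be the moment map of the $U(1)$-action on $U(g)$ which vanishes on $M$. The \emph{height} of $g$ is
$$
\tau(g)=\sup\bigl\{t\ :\ \{\mu\le t\}\text{ is closed in }T^*M\bigr\},
$$
that is, the first level at which $\mu$ reaches the boundary of $U(g)$. It is positive if $M$ is compact. For a tangent vector $v\neq0$ to $M$, let $H(v)$ be the sectional curvature of the plane spanned by $v$ and $Iv$.

\begin{thm}\label{th1}
Let $(M,g)$ be a real-analytic K\"ahler manifold with K\"ahler form $\omega$ and height $\tau\in(0,\infty]$. Assume that $M$ is compact or, more generally, that there is a smooth proper function $\chi:M\to[0,\infty)$ with $dd^c\chi\le\omega$. Then
$$
|\nabla\mu|^2\le2\mu+\frac{\mu^2}{\tau-\mu}\quad\text{on }\{\mu<\tau\},
\qquad\text{and}\qquad H\ge-\frac1\tau\quad\text{on }M.
$$
The metric $g$ is entire if and only if $\tau=\infty$, and in that case $H\ge0$.

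Both inequalities are attained by compact manifolds of every dimension. If $M$ is compact, $\tau<\infty$ and $\min H=-1/\tau$, then $M$ contains a totally geodesic holomorphic disc of constant curvature $-1/\tau$.
\end{thm}

A function $\chi$ exists on every complete manifold of bounded curvature \cite{T}. The model for Theorem~\ref{th1} is the curvature bound of Lempert and Sz\H oke for Grauert tubes \cite{LS}. One might expect a bound in terms of the radius of a disc bundle contained in $U(g)$, but we show that no universal bound of that kind exists. Combined with a structure theorem of Matsumura, Theorem~\ref{th1} reduces the question of entireness for compact $M$ to the rationally connected case.

\begin{thm}\label{th2}
A compact real-analytic K\"ahler manifold is entire if and only if its universal cover is holomorphically isometric to the product of a flat $\C^k$ and an entire rationally connected projective manifold. In particular, on a compact manifold which is not uniruled, the entire metrics are exactly the flat ones.
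\end{thm}

The conjecture quoted in \cite{K1} does not require $U(1)$-invariance. It fails even in this form. Let $\PP$ be the bundle of lines in $T^*M$. An analytic subset of $\PP$ is \emph{isotropic} if $\theta$ vanishes on the smooth part of the cone over it.

\begin{thm}\label{th3}
Let $(M,\omega)$ be a compact K\"ahler manifold. Assume that $T^*M$ has a hyperk\"ahler metric, or merely a K\"ahler metric in which $\Omega$ is bounded. Then for every $\eps>0$ the bundle $\calo_\PP(1)$ has a singular metric with curvature at least $-\eps\omega$, smooth outside an isotropic analytic subset. Consequently $M$ admits a holomorphic submersion onto a finite \'etale quotient of a torus, with rationally connected very general fiber.
\end{thm}

This decides the conjecture for non-uniruled manifolds, for smooth hypersurfaces and for del Pezzo surfaces (Corollary~\ref{list}).

The condition $H\ge0$ is not sufficient for entireness. We find the exact condition for $U(n)$-invariant metrics on $\C P^n\supset\C^n$. Let $W$ be the generator of the center of $U(n)$, with period $2\pi$. Let $x$ be its moment map, with image $[0,b]$ and value $0$ at the origin, and write $|W|^2=\Theta(x)$.

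\begin{thm}\label{th4}
A real-analytic $U(n)$-invariant K\"ahler metric on $\C P^n$ is entire if and only if there are $c\ge0$, a positive measure $\nu$ on $\R$ with $\int(1+|t|)^{-1}d\nu<\infty$, and a possibly infinite interval $(a_-,a_+)\supset[0,b]$, such that the function
$$
V(x)=c+\int\frac{d\nu(t)}{|x-t|}
$$
has the following properties.
\begin{itemize}
\item[(i)] $V=1/\Theta$ on $(0,b)$.
\item[(ii)] The support of $\nu$ meets $(a_-,a_+)$ exactly in $0$ and $b$.
\item[(iii)] The integral $\int V\,dx$ diverges at both ends of $(a_-,a_+)$.
\end{itemize}
\end{thm}

By \cite{Br}, a representation as in (i) exists exactly when $\Theta$ is \emph{operator} concave, whereas for $n=1$ the condition $H\ge0$ is ordinary concavity. We do not determine which rationally connected manifolds have an entire metric. That part of Kaledin's question remains open.

\medskip
The paper is arranged as follows.
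\begin{itemize}
\item Section 1 constructs a relative K\"ahler potential, defines $U(g)$ and lists some operations on entire metrics.
\item Section 2 proves Theorems~\ref{th1} and~\ref{th2}. The method is a gradient estimate in the style of Modica \cite{Mo}, for the Laplacian taken along a single quaternionic line. The potential of Section 1 takes the place of completeness.
\item Section 3 proves Theorem~\ref{th3} by comparing two volumes.
\item Section 4 proves Theorem~\ref{th4} and gives the counterexamples announced above.
\end{itemize}

\section{Preliminaries}

\subsection{The potential}

\punkt The manifold $M$ is connected, of complex dimension $n\ge1$. We set $\omega_I=h(I\cdot,\cdot)$ and $d^cu=-du\circ I$. Thus $dd^c=2i\partial\bar\partial$, and on a K\"ahler manifold
\begin{equation}\label{ddc}
dd^cu(v,Iv)=\nabla^2u(v,v)+\nabla^2u(Iv,Iv).
\end{equation}
Let $X$ be the real vector field on $T^*M$ with flow $p\mapsto e^sp$. Then $Z=IX$ generates the $U(1)$-action, and $\iota_X\Omega=\theta$. An open neighborhood of the zero section is \emph{balanced} if it is stable under multiplication by the closed unit disc.

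\punkt\label{potential} The following lemma needs no hyperk\"ahler condition.

\begin{lemma}
Let $\sigma$ be a $U(1)$-invariant K\"ahler form on a balanced neighborhood $U$, and let $\omega=\sigma|_M$. There is a unique function $\mu$ with $\nabla\mu=X$ and $\mu|_M=0$. It increases strictly along the rays of $T^*M$. The function $\phi(p)=\int_0^1\mu(rp)\,dr/r$ is smooth and satisfies
$$
\phi\ge0,\qquad X\phi=\mu,\qquad\sigma=\rho^*\omega+dd^c\phi .
$$
\end{lemma}

\begin{proof}
The form $\iota_Z\sigma$ is closed and vanishes along $M$, and $U$ deformation retracts onto $M$. Hence $\iota_Z\sigma=-d\mu$ with $\mu|_M=0$. This says that $\nabla\mu=X$, so $X\mu=|X|^2>0$ off $M$. Since $\mu$ vanishes on $M$, the integrand $\mu(rp)/r$ is smooth up to $r=0$. Finally $\iota_X\sigma=d^c\mu$, so the dilatations $\delta_r$ satisfy $r\frac d{dr}\delta_r^*\sigma=dd^c\delta_r^*\mu$. Divide by $r$ and integrate from $0$ to $1$.
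\end{proof}

\subsection{The maximal domain}

\punkt In \cite{K1} the germ of $h$ is unique up to an equivariant holomorphic symplectic automorphism over $M$. Such an automorphism preserves $\rho$ and $\theta=\iota_X\Omega$, so it is the identity. Hyperk\"ahler metrics are real-analytic, and the intersection of two balanced neighborhoods is connected. Therefore there is a largest balanced neighborhood to which $h$ extends. This is $U(g)$. By uniqueness, holomorphic isometries of $M$ lift to automorphisms of the hyperk\"ahler manifold $U(g)$.

\punkt\label{operations} Part (iii) below adapts the use of hyperk\"ahler reduction in \cite{A} from vector spaces to arbitrary entire manifolds.

\begin{lemma}
\begin{itemize}
\item[(i)] Entireness is a local property of $(M,g)$. Flat metrics and products of entire metrics are entire.
\item[(ii)] If $M$ is entire, then so is every component $M'$ of the fixed set of a compact group of holomorphic isometries.
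\item[(iii)] Let $\C^*$ act holomorphically on an entire manifold $M$. Assume that the unit circle has a moment map $x$ and acts freely on $x^{-1}(0)$. Then the K\"ahler quotient $M'=x^{-1}(0)/S^1$ is entire.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from uniqueness. In (ii), $T^*M'$ is a component of the fixed set of the lifted action, hence a hyperk\"ahler submanifold of $T^*M$.

In (iii), let $W$ generate the lifted circle action, and put $E=-IW$ and $M^s=\C^*\cdot x^{-1}(0)$. The holomorphic moment map is $w=\theta(W)$, and $T^*M'$ is the quotient of $\{w=0\}\subset T^*M^s$ by $\C^*$. By Lemma~\ref{potential}, the real moment map is $\tilde x=\rho^*x+E\phi$.

Along a trajectory of $E$ in $T^*M^s$, both $\tilde x$ and $\rho^*x$ increase strictly, and $\rho^*x$ changes sign. If $\tilde x$ did not change sign, then $\phi$ would tend to $-\infty$ at one end of the trajectory. But $\phi\ge0$. Thus every $\C^*$-orbit meets $\{\tilde x=0\}$ in exactly one circle, and the hyperk\"ahler quotient \cite{HKLR} of $T^*M^s$ is all of $T^*M'$. Its metric is $U(1)$-invariant and restricts to the quotient metric on $M'$.
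\end{proof}

\section{The gradient estimate}

\subsection{The Laplacian along a quaternionic line}

\punkt We work on $U(g)$. Put $f=|X|^2=|Z|^2$ and $S=\nabla X$. The endomorphism $S$ is the Hessian of $\mu$, so it is symmetric, and $\nabla f=2SX$. The field $X$ is holomorphic, and the Lie derivative of $\omega_J$ along $X$ is $\omega_J$. Therefore
\begin{equation}\label{S}
SI=IS,\qquad SJ=J(1-S).
\end{equation}
Off the zero section, let $L$ be the distribution spanned by $X,IX,JX,KX$. For a function $u$, denote by $\square u$ the trace of $\nabla^2u$ on $L$.

\punkt\label{bochner} The functions $\mu$ and $f$ satisfy a closed system of equations.

\begin{lemma}
We have $\square\mu=2$ and $f\,\square f=|\nabla f|^2+|\nabla f-2X|^2$.
\end{lemma}

\begin{proof}
Let $e=X/|X|$. By \eqref{S}, the trace of $S$ on $L$ is $2h(Se,e)+2h(e-Se,e)=2$.

Since $Z$ is a Killing field and $\nabla Z=IS$, we have
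$$
\nabla^2f(v,v)=2|Sv|^2-2R(v,Z,Z,v).
$$
The curvature tensor is unchanged when $J$ is applied to its last two arguments, so $R(Z,IZ,JZ,KZ)=R(IZ,Z,Z,IZ)$. The same holds after a cyclic permutation of $I,J,K$. The three left-hand sides add up to zero by the first Bianchi identity. Hence the curvature term has trace zero on $L$. By \eqref{S} we get $\square f=4|Se|^2+4|e-Se|^2$, which is the second claim.
\end{proof}

\punkt\label{Pfunction} Fix a number $t>0$. Set
$$
y=t-\mu,\qquad P=P_t=y(f+y),\qquad\Phi=\phi+\rho^*\chi+\mu,
$$
where $\chi=0$ if $M$ is compact. On $\{0<\mu<t\}$ consider the operator
$$
\LL=\square-\Bigl(\frac2y+\frac4f\Bigr)X .
$$

\begin{lemma}
We have $\LL P=2|\nabla P|^2/(fy)$, $\ \LL(1/P)\le0$ and $\LL\Phi<0$.
\end{lemma}

\begin{proof}
The gradient $\nabla y=-X$ lies in $L$, and $\nabla P=y\nabla f-(f+2y)X$. Lemma~\ref{bochner} gives
$$
\square P=y\,\square f-2Xf-4y=\frac2f\bigl(y|\nabla f|^2-(f+2y)Xf\bigr)=\frac2f\,h(\nabla f,\nabla P).
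$$
Substituting $\nabla f=(\nabla P+(f+2y)X)/y$ yields the first claim. Since $fy\le P$, it follows that
$$
\LL(1/P)\le-\frac{\LL P}{P^2}+\frac{2|\nabla P|^2}{P^3}\le0 .
$$
By Lemma~\ref{potential} we have $dd^c(\phi+\rho^*\chi)\le\omega_I$. As $L$ is the orthogonal sum of two complex lines, \eqref{ddc} gives $\square(\phi+\rho^*\chi)\le2$. Moreover $X(\phi+\rho^*\chi)=\mu\ge0$, so that $\LL(\phi+\rho^*\chi)\le2$. Finally, $\LL\mu=-2-2f/y<-2$.
\end{proof}

\subsection{The maximum principle}

\punkt The sublevel sets of $\mu$ may be neither compact nor complete. The function $\Phi$ compensates for this.

\begin{prop}\label{estimate}
Under the assumptions of Theorem~\ref{th1}, we have $P_t\le t^2$ on $\{\mu<t\}$ for every $t\in(0,\tau)$.
\end{prop}

\begin{proof}
The set $A=\{\mu\le t\}$ is closed in $T^*M$. We claim that $\Phi$ is proper on $A$. All three summands of $\Phi$ are non-negative, so a sublevel set of $\Phi$ lies over a compact subset of $M$. Over this subset, the sphere bundle of some radius $\delta>0$ is contained in $U(g)$, and $\mu\ge\mu_0>0$ on it. Hence $\phi(p)\ge\mu_0\log(|p|/\delta)$ for $|p|\ge\delta$. The sublevel set is therefore bounded, and its intersection with $A$ is compact.

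The function $P$ is continuous on $A$, positive on $\{\mu<t\}$ and zero on $\{\mu=t\}$. Thus for every $\eps>0$ the function $1/P+\eps\Phi$ attains its minimum on $\{\mu<t\}$. At a minimum off $M$ we would have $\LL(1/P+\eps\Phi)\ge0$, contrary to Lemma~\ref{Pfunction}. So the minimum lies on $M$, where $P=t^2$. This gives $1/P+\eps\Phi\ge t^{-2}$. Now let $\eps\to0$.
\end{proof}

\punkt\label{expansion} Along $M$, the endomorphism $S$ is $0$ on vectors tangent to $M$ and $1$ on vertical vectors. By \eqref{S}, $J$ interchanges these two spaces.

\begin{lemma}
Let $e$ be a vertical unit vector at a point of $M$. Along the geodesic $\gamma(r)=\exp(re)$ we have $\mu=r^2/2+O(r^4)$ and
$$
P_t=t^2-\bigl(1+tH(Je)\bigr)\mu^2+O(r^5).
$$
\end{lemma}

\begin{proof}
Let $k$ be the sectional curvature of the plane spanned by $e,Ie$. The curvature tensor is $J$-invariant, and the fixed set $M$ is totally geodesic. Hence $k=H(Je)$. The restriction of $Z$ to $\gamma$ is a Jacobi field with $Z(0)=0$ and $Z'(0)=Ie$. Therefore
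$$
f=r^2-\tfrac13kr^4+O(r^5),\qquad\frac{d\mu}{dr}=h(Z,I\gamma')=r-\tfrac16kr^3+O(r^4).
$$
It follows that $f=2\mu-k\mu^2+O(r^5)$. Substitute this into the definition of $P_t$.
\end{proof}

\subsection{The proof of Theorems~\ref{th1} and~\ref{th2}}

\punkt Proposition~\ref{estimate} says that $f\le2\mu+\mu^2/(t-\mu)$, and by Lemma~\ref{expansion} it implies $1+tH\ge0$. Letting $t\to\tau$, we obtain both inequalities of Theorem~\ref{th1}.

An entire metric clearly has infinite height. Conversely, if $\tau=\infty$, then $X\mu=f\le2\mu$. Thus $\mu$ is bounded on every bounded segment of a ray in $U(g)$. Since the sublevel sets of $\mu$ are closed, no ray can leave $U(g)$.

\punkt To see that the inequalities are sharp, we recall the well-known metric over a compact curve $M$ of curvature $-1$. Let $|p|$ be the length of the real part of a covector $p$, and let $s=\log|p|$, so that $dd^cs=-\rho^*\omega$. For $\phi=\phi(s)$ and $\mu=\phi'(s)$ we have
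$$
\rho^*\omega+dd^c\phi=(1-\mu)\rho^*\omega+\mu'\,ds\wedge d^cs .
$$
On a surface, the hyperk\"ahler condition is $2\omega_I^2=\Omega\wedge\bar\Omega$. Here it reads $(1-\mu)\mu'=|p|^2$. The solution $\mu=1-\sqrt{1-|p|^2}$ gives a smooth metric on the unit disc bundle, so $\tau\ge1$. The bound just proved forces $\tau=1$, and $f=\mu'=2\mu+\mu^2/(1-\mu)$. Products with flat tori give examples in every dimension.

\punkt Assume now that $M$ is compact, $\tau<\infty$ and $\min H=-1/\tau$. We claim that the set
$$
\Sigma=\{0<\mu<\tau,\ P_\tau=\tau^2\}
$$
is not empty. Otherwise, choose $t_0\in(0,\tau)$ such that $\{\mu\le t_0\}$ is compact. On the level $\mu=t_0$ we have $P_\tau<\tau^2$, hence $P_t<t^2$ for some $t>\tau$. The minimum argument of Proposition~\ref{estimate} then gives $P_t\le t^2$ on $\{\mu\le t_0\}$. This implies $H\ge-1/t$, a contradiction.

Thus $\Sigma$ is the set of maximum points of $P_\tau$ in $\{0<\mu<\tau\}$. We have $\LL P_\tau\ge0$, and $f\LL$ is the sum of the squares of $X,IX,JX,KX$ and a vector field. By Bony's maximum principle \cite{Bo}, $\Sigma$ is invariant under the local flows of these four fields. So it contains one of their orbits, which is an immersed submanifold \cite{S}.

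On $\Sigma$ we have $\nabla P_\tau=0$. Hence $SX$ is proportional to $X$, and $S$ preserves $L$. Since $\nabla_v(qX)=qSv$ for every quaternion $q$, the distribution $L$ is integrable along the orbit, with totally geodesic leaves. A leaf is a complex surface tangent to $X$. It is therefore locally an open part of the cone over a holomorphic disc $\Gamma\subset\PP$.

As $\theta(JX)=\Omega(X,JX)=f\ne0$, we may shrink $\Gamma$ so that it embeds into $M$. The cone, including its zero section, is then a smooth surface, and its intersection with $U(g)$ is connected. By analyticity this whole intersection is totally geodesic, has $J$-invariant tangent spaces, and satisfies $P_\tau=\tau^2$. Its zero section is the fixed curve of $U(1)$, hence totally geodesic. By Lemma~\ref{expansion} it has curvature $-1/\tau$. Theorem~\ref{th1} is proved. \qed

\punkt Matsumura \cite[Theorem 1.1 and Remark 1.2]{Ma} proved that the universal cover of a compact K\"ahler manifold with $H\ge0$ is holomorphically isometric to $\C^k\times F$, with $\C^k$ flat and $F$ projective and rationally connected. By Theorem~\ref{th1} this applies to a compact entire manifold. The factor $F$ is the fixed set of the involution $-1$ of $\C^k$, so it is entire by Lemma~\ref{operations}. The converse follows from part (i) of the same lemma. If $M$ is not uniruled, then $F$ is a point. This proves Theorem~\ref{th2}. \qed

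\section{Metrics without symmetry}

\subsection{Cones on which the moment map is bounded}

\punkt Let $M$ be compact. Assume that some K\"ahler metric on $T^*M$ satisfies $|\Omega(u,v)|\le C|u||v|$. The same inequality holds for all its $U(1)$-translates and, by Cauchy--Schwarz, for their average. Let $\sigma$ be the K\"ahler form of the average. Restricting to complex $2$-planes, we see that for some constant $C'$
\begin{equation}\label{wirtinger}
C'\sigma^2-\Omega\wedge\bar\Omega\quad\text{is a weakly positive $(2,2)$-form.}
\end{equation}
Theorem~\ref{th3} does not depend on the choice of $\omega$. We take $\omega=\sigma|_M$, and we let $\mu$ and $\phi$ be as in Lemma~\ref{potential}.

\punkt The next statement is an analog of Laumon's theorem that the global nilpotent cone is isotropic \cite{La}.

\begin{prop}\label{isotropic}
Let $Y\subset\PP$ be an irreducible closed analytic subset. If $\mu$ is bounded on the cone over $Y$, then $Y$ is isotropic.
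\end{prop}

\begin{proof}
We may assume that $m=\dim Y\ge1$. Let $(\tilde Y,\eta)$ be a compact K\"ahler resolution of $Y$. Let $N$ be the total space of the pullback of $\calo_\PP(-1)$ to $\tilde Y$, and let $j:N\to T^*M$ be the natural map. We first show that
\begin{equation}\label{finite}
\int_N(j^*\sigma)^2\wedge\eta^{m-1}<\infty .
\end{equation}
If $\mu\le t$ on the cone, then $u=j^*\phi$ satisfies $u\le t\log^+|p|+\mathrm{const}$. Put $v=\frac{t+1}2\log(1+|p|^2)$. For a large constant $A>0$, the form $\gamma=j^*\rho^*\omega+A\eta$ satisfies $\gamma+dd^cv\ge0$. We also have $\gamma+dd^cu\ge j^*\sigma\ge0$.

Let $u_k$ be a regularized maximum of $u$ and $v-k$. Then $\gamma+dd^cu_k\ge0$, and $u_k=v-k$ outside a compact set. By the Stokes formula,
$$
\int_N(\gamma+dd^cu_k)^2\wedge\eta^{m-1}=\int_N(\gamma+dd^cv)^2\wedge\eta^{m-1}.
$$
The right-hand side is finite, because $dd^cv$ extends smoothly to the projective completion of $N$. On any given compact set we have $u_k=u$ for large $k$. This proves \eqref{finite}.

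By \eqref{wirtinger}, the form $j^*(\Omega\wedge\bar\Omega)\wedge\eta^{m-1}$ also has a finite integral. In a local trivialization of $N$ with fiber coordinate $\zeta$, we have $j^*\theta=\zeta\alpha$ for a local holomorphic $1$-form $\alpha$ on $\tilde Y$. By counting degrees,
$$
j^*(\Omega\wedge\bar\Omega)\wedge\eta^{m-1}=i\,d\zeta\wedge d\bar\zeta\wedge i\,\alpha\wedge\bar\alpha\wedge\eta^{m-1}.
$$
The $\zeta$-plane has infinite area, so $\alpha=0$.
\end{proof}

\subsection{The proof of Theorem~\ref{th3}}

\punkt For $t>0$ and $p\ne0$ set
$$
\psi_t(p)=\inf_{r>0}\bigl(\phi(rp)-t\log r\bigr).
$$
Then $\psi_t(\lambda p)=\psi_t(p)+t\log|\lambda|$. Since $X\phi=\mu$, the value $\psi_t(p)$ is finite as soon as $\mu$ exceeds $t$ somewhere on the ray through $p$. Proposition~\ref{isotropic} for $Y=\PP$ shows that $\mu$ is unbounded, so $\psi_t\not\equiv-\infty$.

Kiselman's minimum principle \cite{Ki} states that if a plurisubharmonic function of $(p,\lambda)$, $\lambda\in\C^*$, does not depend on $\arg\lambda$, then its infimum over $\lambda$ is plurisubharmonic or identically $-\infty$. Applied after adding a local potential of $\omega$, it gives $\rho^*\omega+dd^c\psi_t\ge0$. Thus $\exp(\psi_t/t)$ is a singular norm on $\calo_\PP(-1)$, and the dual metric on $\calo_\PP(1)$ has curvature at least $-\omega/t$.

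By Demailly's regularization theorem \cite[Theorem 3.2]{DP}, we can replace the weight of this metric by a larger one, equal to $-\infty$ on an analytic set $Y$ and smooth elsewhere. The loss in curvature is an arbitrarily small multiple of a K\"ahler form on $\PP$. We absorb the loss along the fibers by taking a convex combination with the weight of a smooth fiberwise positive metric. For large $t$ the resulting curvature is at least $-\eps\omega$.

On the cone over $Y$ we have $\psi_t=-\infty$, hence $\mu\le t$. By Proposition~\ref{isotropic}, $Y$ is isotropic. This proves the first claim of Theorem~\ref{th3}.

\punkt An isotropic subset cannot dominate $M$. Indeed, otherwise $d\rho$ would be surjective on the tangent space at some smooth point $p\ne0$ of its cone, and $\theta=p\circ d\rho$ would not vanish there. So the metrics just constructed are smooth over a Zariski open subset of $M$.

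The bundle $S^mTM$ is the direct image of $K_{\PP/M}\otimes\calo_\PP(m+n)\otimes K_M$. Take $\eps=1/(m+n)$ and a fixed smooth metric on $K_M$. The $L^2$-metric on the direct image of $K_{\PP/M}$ twisted by a semipositive singular line bundle is semipositive \cite{PT}. Applying this over coordinate balls, we obtain a singular Hermitian metric on $S^mTM$ with curvature at least $-C\omega$, where $C$ does not depend on $m$.

The existence of such metrics is the definition of a pseudoeffective bundle in \cite{MQ}. By \cite[Theorem 1.1]{MQ}, which extends \cite{HIM} from the projective case, a compact K\"ahler manifold with pseudoeffective tangent bundle has a submersion of the kind stated in Theorem~\ref{th3}. \qed

\punkt\label{list} In the following cases the obstruction matches the known constructions.

\begin{corr}
Let $M$ be a compact K\"ahler manifold.
\begin{itemize}
\item[(i)] If $M$ is not uniruled, then $T^*M$ is hyperk\"ahler if and only if $M$ is a finite \'etale quotient of a torus.
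\item[(ii)] If $M\subset\C P^{n+1}$ is a smooth hypersurface and $n\ge2$, then $T^*M$ is hyperk\"ahler if and only if $\deg M\le2$.
\item[(iii)] If $M$ is a del Pezzo surface, then $T^*M$ is hyperk\"ahler if and only if $K_M^2\ge4$.
\end{itemize}
\end{corr}

\begin{proof}
Necessity in (i) is immediate. Theorem~\ref{th3} also shows that $\calo_\PP(1)$ is pseudoeffective. By \cite[Theorems 1.2 and 1.4]{HLS}, this happens in (ii) and (iii) only for the degrees listed.

Conversely, torus quotients are flat, and projective spaces and quadrics are covered by \cite{BG}. A del Pezzo surface of degree at least $5$ is toric or is a torus quotient of the Grassmannian $Gr(2,5)$, so \cite{A} applies. One of degree $4$ is a moduli space of stable parabolic bundles on $\C P^1$ \cite{Ca}. Its cotangent bundle is open in the corresponding hyperk\"ahler moduli space of Higgs bundles \cite{Ko}.
\end{proof}

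\section{Invariant metrics on projective spaces}

\subsection{The Gibbons--Hawking ansatz}

\punkt We recall the following from \cite{GH,Le}. Let $W$ be a triholomorphic Killing field on a hyperk\"ahler $4$-manifold, with moment map $(x,w)$ taking values in $\R\times\C$. Where $W\neq0$, this map is a submersion, $V=|W|^{-2}$ is locally a harmonic function of $(x,w)$, and
$$
h=V(dx^2+|dw|^2)+V^{-1}\eta^2,\qquad\Omega=dw\wedge(\eta-iV\,dx),
$$
where $\eta(W)=1$ and $d\eta=*dV$.

Conversely, let $B\subset\R\times\C$ be open and star-shaped. Let $V$ be a positive harmonic function on the complement of finitely many points of $B$, with a pole $1/(2r)$ at each of them. Then these formulas define a smooth hyperk\"ahler manifold $N$ with a circle action and with $N/S^1=B$. The fixed points lie over the poles.

\punkt\label{lift} Assume in addition that $B$ and $V$ are invariant under the rotations of $w$, which are generated by a field $R$. The poles cut the axis $B\cap\{w=0\}$ into segments. Fix one of them, and let $\Delta\subset N$ be the preimage of its closure in $B$. This is a holomorphic curve with the metric $g=V\,dx^2+V^{-1}d\vartheta^2$.

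The complement of the poles in $B$ is simply connected, so $\iota_Rd\eta=-d\kappa$ for a function $\kappa$. This function is constant on each segment, and we normalize it to vanish on the chosen one. Let $Z$ be the sum of $\kappa W$ and the horizontal lift of $R$. Its flow preserves $\eta$. At time $2\pi$ the flow is a constant gauge transformation which is trivial on $\Delta$, hence the identity. We obtain a holomorphic isometric $U(1)$-action, which extends over the fixed points of $W$, fixes $\Delta$ and acts on $\Omega$ with weight one. Put $X=-IZ$.

By Kaledin's linearization theorem \cite[Theorem 1.3]{K2}, a neighborhood of $\Delta$ in $N$ is equivariantly isomorphic to a neighborhood of the zero section in $T^*\Delta$ with its canonical metric. Denote the map from $T^*\Delta$ to $N$, defined near the zero section, by $\iota$.

\begin{lemma}
Let $p\in T^*\Delta$. If the trajectory $s\mapsto\iota(e^sp)$ of $X$, defined for $s\ll0$, continues in $N$ up to $s=0$, then $p\in U(g)$.
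\end{lemma}

\begin{proof}
Such points $p$ form a balanced open set. The flow of $X$ extends $\iota$ to an equivariant holomorphic symplectic map from this set to $N$. Pull back the metric.
\end{proof}

\subsection{Necessity in Theorem~\ref{th4}}

\punkt Assume that the metric on $\C P^n$ is entire. A line through the origin is a component of the fixed set of $U(n-1)$, and it has the same function $\Theta$. By Lemma~\ref{operations} we may assume that $n=1$.

Lift $W$ to $T^*\C P^1$, and extend $x$ to its real moment map. Over $\C^*\subset\C P^1$, the affine coordinate $z$ and $w=\theta(W)$ identify the cotangent bundle with $\C^*\times\C$. With $y=\log|z|$ we have $\partial x/\partial y=1/V$. Hence $(y,w)\mapsto(x,w)$ is a diffeomorphism onto an open set $D\subset\R\times\C$, on which $V$ is positive and harmonic. For each $w$, the slice $D_w\subset\R$ is an interval, and
\begin{equation}\label{diverge}
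\int V\,dx=\int dy\quad\text{diverges at both ends of }D_w .
\end{equation}

\begin{lemma}
We have $D_w=\R$ for every $w\ne0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{potential}, on $\{w\neq0\}$ the form $\omega_I$ has a potential $G(y,\log|w|)$ with $x=\partial G/\partial y$. The function $G$ is convex on $\R^2$. The asymptotic slopes of a convex function along parallel lines agree, so $D_w=(x_-,x_+)$ does not depend on $w\ne0$.

Suppose that $x_+<\infty$. Take a closed disc in $\C^*$, with first Dirichlet eigenfunction $e\ge0$ and eigenvalue $\lambda^2$, $\lambda>0$. Let $m(x)>0$ be the integral of $V(x,\cdot)e$ over the disc. Since $V$ is positive and harmonic, Green's formula gives $m''\le\lambda^2m$. Thus $e^{-\lambda x}(m'+\lambda m)$ is non-increasing, and $m$ stays bounded as $x\to x_+$. By Fubini's theorem this contradicts \eqref{diverge}. In the same way $x_-=-\infty$.
\end{proof}

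\punkt A line in $\R^3$ is a polar set. Therefore $V$ extends to a positive superharmonic function on $\R^3$. By the Riesz decomposition theorem (see \cite{AG} for both facts),
\begin{equation}\label{newton}
V(x,w)=c+\int\frac{d\nu(t)}{\sqrt{(x-t)^2+|w|^2}},
\end{equation}
where $c\ge0$ and $\nu$ is a positive measure on the axis. As $D_0=(0,b)$, the measure vanishes on $(0,b)$ and (i) holds. The points $0$ and $b$ lie in its support, because $V$ is unbounded near them.

The punctured fiber of $T^*\C P^1$ over $z=\infty$ is a single orbit of the complexified circle action. On it $w=0$, and $x$ runs through an interval $(b,a_+)$. As in \eqref{diverge}, $\int|W|^{-2}dx$ diverges at $a_+$. Near each point of this orbit, $|W|^{-2}$ is a harmonic function of $(x,w)$ which agrees with \eqref{newton} off the axis, and hence on it. So $\nu$ vanishes on $(b,a_+)$. The fiber over $z=0$ gives $a_-$ in the same way. This proves (ii) and (iii).

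\subsection{Sufficiency in Theorem~\ref{th4}}

\punkt Smoothness of the metric gives $\Theta'(0)=2=-\Theta'(b)$. Hence $\nu$ has mass $1/2$ at $0$ and at $b$. Remove the atom at $0$, and let $V_1$ be the resulting potential \eqref{newton}. Let $B$ be the complement in $\R\times\C$ of the rays $x\le a_-$ and $x\ge a_+$ of the axis. Apply \ref{lift} to $V_1$, $B$ and the segment $(a_-,b)$.

The integral $\int V_1\,dx$ diverges at both ends of every slice of $B$. At a finite end this follows from (iii). At an infinite end it follows from the presence of the atom at $b$. Thus $\nabla x=-IW$ is a complete field on $N$, the curve $\Delta$ is biholomorphic to $\C$, and $w:N\setminus\{w=0\}\to\C^*$ is a principal $\C^*$-bundle.

On this bundle the field $X$ is invariant, and it covers the complete field with flow $w\mapsto e^sw$. So it is complete there. On each component of $\{w=0\}$ it is the constant multiple $\kappa\nabla x$ of a complete field. By Lemma~\ref{lift}, $\Delta$ is entire.

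\punkt Let the circle act on $\C^n\times\Delta\cong\C^{n+1}$ with moment map $|z|^2/2-x$. This is the action by scalars, and the K\"ahler quotient at level $0$ is $\C P^n$ with a $U(n)$-invariant metric. It is entire by Lemma~\ref{operations}.

The center of $U(n)$ has moment map $|z|^2/2=x\in[0,b]$ on the quotient. Projecting its generator orthogonally to the circle orbits, we find that its squared length is
$$
\bigl(|z|^{-2}+V_1\bigr)^{-1}=1/V=\Theta .
$$
An invariant K\"ahler form on $\C^n\setminus\{0\}$ equals $dd^cG(y)$, where $y=\log|z|$, $G'=x$ and $dx/dy=\Theta(x)$. So $\Theta$ determines it up to a dilatation of $\C^n$. The quotient is therefore holomorphically isometric to the given manifold, and Theorem~\ref{th4} is proved. \qed

\subsection{Counterexamples}

\punkt \emph{Positive curvature does not imply entireness.} The metric $dx^2/\Theta+\Theta\,d\vartheta^2$ has curvature $-\Theta''/2$. For small $\eps>0$, the function
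$$
\Theta(x)=x(2-x)\,\frac{1+\eps(x-1)^2}{1+\eps},\qquad0\le x\le2,
$$
defines a real-analytic metric of positive curvature on $\C P^1$. Its reciprocal has non-real poles. In Theorem~\ref{th4}, on the other hand, $V|_{(0,b)}$ extends holomorphically to both half-planes. So this metric is not entire.

\punkt \emph{The height cannot be replaced by the radius of a disc bundle.} Let $r_t$ be the distance to the point $(t,0)\in\R\times\C$. For a large constant $C$, apply \ref{lift} to the half-space $x<3$, the segment $(-1,1)$ and
$$
V=C-\frac C{r_4}+\frac1{2r_{-1}}+\frac1{2r_1}.
$$
We obtain a metric $g_C$ on $\C P^1$. As $C\to\infty$, the function $C\Theta$ converges to $1+1/(3-x)$ with all derivatives near $x=0$. So the curvature at $x=0$ is asymptotic to $-1/(27C)$. We claim that $U(g_C)$ nevertheless contains the disc bundle $|p|^2<3e^C$.

Put $\varrho=|w|$. The function
$$
y(x,\varrho)=Cx+C\log(4-x+r_4)+\frac12\log\frac{1+x+r_{-1}}{1-x+r_1}
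$$
is harmonic and satisfies $\partial_xy=V$. It follows that $\kappa=-\varrho\,\partial_\varrho y$. Since $Xx=\kappa/V$ and $X\varrho=\varrho$, the function $y$ is constant along the trajectories of $X$.

Consider a trajectory issuing from a point of $\C P^1$ with $x=x_0\in(-1,1)$, and let $V_0=V(x_0,0)$. Along it $|p|^2=V_0\varrho^2$, and it continues at least as long as $x<2$. We have
\begin{align*}
y(x_0,0)&\le C(1+\log6)+\tfrac12\log(4V_0),\\
y(2,\varrho)&\ge C(2+\log4)+\tfrac12\log(12/\varrho^2).
\end{align*}
As $1-\log\frac32>\frac12$, the trajectory cannot reach $x=2$ while $|p|^2<3e^C$. By continuity, $x\le2$ in the same range over the two remaining points of $\C P^1$, where a trajectory could stop only at $x=3$. Lemma~\ref{lift} now gives the claim. Thus the product of the squared radius and $\max(-H)$ is unbounded.

\punkt \emph{Some assumption at infinity is needed in Theorem~\ref{th1}.} In the last example, omit the two poles at $\pm1$ and the last term of $y$. Then $y(x_0,0)<y(2,\varrho)$ for all $x_0<2$ and all $\varrho$. So the trajectories issuing from the curve $\{w=0,\ x<2\}$ exist for all time, and this curve is entire. But its function $\Theta=C^{-1}(1+1/(3-x))$ is strictly convex, so its curvature is negative everywhere.

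\end{document}
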